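\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,xspace}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ISM}{\textsc{ISM}\xspace}
\newcommand{\ISMT}{\textsc{ISM-T}\xspace}
\newcommand{\IHR}{\textsc{IHR}\xspace}
\newcommand{\IHRT}{\textsc{IHR-T}\xspace}
\newcommand{\IASM}{\textsc{IASM}\xspace}
\newcommand{\IASMT}{\textsc{IASM-T}\xspace}
\newcommand{\Swap}{\textsf{Swap}\xspace}
\newcommand{\Repl}{\textsf{Replace}\xspace}
\newcommand{\Add}{\textsf{Add}\xspace}
\newcommand{\Del}{\textsf{Delete}\xspace}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\rin}{in}
\DeclareMathOperator{\rout}{out}
\DeclareMathOperator{\loss}{loss}

\title{When a Single Change Suffices in\\ Changing Two-Sided Matching Markets}
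\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boehmer, Heeger, and Niedermeier [AAAI 2022] proved for \textsc{Incremental Stable Marriage}, with and without ties, that $x$ changes of one type can be simulated in linear time by $\cO(x)$ changes of any other type. We show that with ties a \emph{single} change of any type suffices, and that this extends to \textsc{Hospital Residents} and \textsc{Almost Stable Marriage}. Without ties, we give conditional counterexamples for all three problems. For \textsc{Almost Stable Marriage}, the types are not equivalent unless P${}={}$NP. There, one deletion simulates arbitrary changes at a quadratic cost in size, and the exponent two is optimal under the ETH. For the other two problems, a reduction to constantly many swaps would give a near-linear-time algorithm for bipartite matching. We also answer an open question of Boehmer et al.: \textsc{Incremental Hospital Residents with Ties} is fixed-parameter tractable for the number of hospitals plus the allowed symmetric difference.
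\end{abstract}

\section{Introduction}
A stable matching is rarely final. After school seats have been assigned, some families revise their rankings, others move away, and now and then a whole school closes. The market maker then needs a matching that is stable for the new preferences and differs little from the announced one. Bredereck et al.~\cite{BCKLN} formalized this as the \emph{incremental} version of a stable matching problem.

Does the difficulty of this problem depend on what has changed, and on how much? Boehmer, Heeger, and Niedermeier~\cite{BHN} compared four types of changes: swapping two neighbors in a preference list, replacing a list, deleting an agent, and adding an agent. Their equivalence theorem \cite[Theorem~1]{BHN} concerns \textsc{Incremental Stable Marriage} without ties (\ISM) and with ties (\ISMT). It turns $x$ changes of one type into $\cO(x)$ changes of any other type in linear time. They also introduced the incremental versions of \textsc{Hospital Residents} (\IHR, \IHRT) and \textsc{Almost Stable Marriage} (\IASM, \IASMT). They observed that their reductions lose the bound $\cO(x)$ for the former and do not carry over directly to the latter.

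The strongest conceivable form of the equivalence theorem would say that, in all six problems, arbitrary changes can be turned into one change of any prescribed type. We prove this for the three problems with ties and refute it, under assumptions stated below, for the three without.

\subsection{Related Work}
Our starting point is~\cite{BHN}. Besides the equivalence theorem, that paper shows that \IASM is W[1]-hard for the combination of the allowed symmetric difference~$k$, the number~$b$ of blocking pairs, and the number of swaps. It also shows that \IHRT is W[1]-hard for the number~$m$ of hospitals, and it asks whether this persists for $m+k$ plus the number of swaps.

Several individual hardness results are known to hold for one swap. For \ISMT this includes W[1]-hardness for $k$~\cite{BCKLN} and for $k$ plus the number of ties~\cite{BHN2}. Each of these proofs builds the swap into a particular reduction. We are not aware of an earlier general reduction that decreases the number of changes. The follow-up paper~\cite{BHN2} also solves \textsc{Incremental Stable Roommates} in polynomial time for constantly many swaps, by guessing the partners of a few agents and propagating the consequences.

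Large matchings with few blocking pairs are hard to find, and to approximate, from the parameterized point of view~\cite{GJRSZ,CRS}. Gangam et al.~\cite{GMRV} study how the number of changed agents affects the set of matchings that are stable both before and after a change.

\subsection{Our Contributions}
Table~\ref{t:ov} summarizes the comparison of change types. Our main result, in Section~\ref{se:single}, lowers the $\cO(x)$ changes of the equivalence theorem to one for \ISMT and extends this to \IHRT and \IASMT. For \ISMT, the parameter $k$ grows only linearly.

In Section~\ref{se:asm}, we show that the equivalence theorem fails for \IASM unless P${}={}$NP. One addition, deletion, or replacement still suffices in quadratic time, so \IASM is W[1]-hard for $k+b$ already with one such change. Under the Exponential Time Hypothesis (ETH), a linear-time reduction cannot even get from $x$ to $o(x)$ changes.

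In Section~\ref{se:hr}, we solve \ISM and \IHR in near-linear time for constantly many swaps. With unrestricted changes, both are at least as hard as bipartite matching. Finally, we solve \IHRT in $2^{\cO(k)}m^k$ times polynomial time, which answers the question from~\cite{BHN}.

\begin{table}[t]
\centering\small
\begin{tabular}{c|c|c}
 & all four types equivalent? & does a single change suffice?\\ \hline
\ISMT & yes$^\dagger$ & yes, of any type (Th.~\ref{th:main})\\
\IHRT, \IASMT & yes (Th.~\ref{th:main}) & yes, of any type (Th.~\ref{th:main})\\ \hline
\IASM & no, if P${}\neq{}$NP (Co.~\ref{co:iasm}) & no, for any type, under the ETH (Co.~\ref{co:eth})\\
\ISM & yes$^\dagger$ & no$^*$, nor do $\cO(1)$ changes (Co.~\ref{co:bm})\\
\IHR & no$^*$ (Co.~\ref{co:bm}) & \Repl: yes (Le.~\ref{le:repl}); \Swap: no$^*$ (Co.~\ref{co:bm})
\end{tabular}
\caption{Overview for linear-time reductions. Entries marked $\dagger$ are from~\cite{BHN}. Entries marked $*$ hold unless the size of a maximum bipartite matching can be computed in $N\log^{\cO(1)}N$ time.}\label{t:ov}
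\end{table}

\section{Preliminaries}\label{se:prelim}
The agents are residents and hospitals. Each hospital $h$ has a quota $u(h)\ge1$, and each resident has quota one. The marriage problems are the case where all quotas are one. A profile $\cP$ gives each agent a weak order on the agents of the other side that it accepts. We write $\succ$ for strict preference and $\sim$ for a tie. An \emph{edge} is a pair of agents who accept each other. A \emph{matching} $S$ is a set of edges that respects the quotas. We write $S(r)$ for the hospital of resident $r$, or $\emptyset$ if there is none, and $S(h)$ for the set of residents of $h$. Being unmatched is worst.

For an edge $\{a,a'\}\notin S$, agent $a$ \emph{wants} $a'$ if $a$ is below its quota or strictly prefers $a'$ to one of its partners. The edge \emph{blocks} $S$ if its agents want each other, and $S$ is \emph{stable} if no edge blocks it. With strict preferences, all stable matchings give each agent the same number of partners (the Rural Hospitals Theorem; see~\cite{GI}). All six problems have the following form.

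\begin{center}\begin{minipage}{0.9\linewidth}
\textbf{Input:} Profiles $\cP_1$ and $\cP_2$, a matching $M_1$ stable in $\cP_1$, and integers $k$ and $b$.\\
\textbf{Question:} Is there a matching $M_2$ in $\cP_2$ with at most $b$ blocking pairs such that $|M_1\triangle M_2|\le k$?
\end{minipage}\end{center}
In \IASM, all quotas are one. In \IHR, we have $b=0$. In \ISM, both restrictions apply. Preferences are strict unless the name carries the suffix \textsc{-T}. The size $N$ of an instance is the number of agents plus the total length of all lists. We may assume $k,b\le N$.

We count changes as in~\cite{BHN}. For \Swap, the acceptable sets stay the same, and we count over all agents the pairs that are ordered differently. For \Repl, we count the agents whose lists differ. A \Del empties a list, and an \Add fills an empty list. Type $\mathcal X$ \emph{linearly reduces} to type $\mathcal Y$ if instances with $x\ge1$ changes of type $\mathcal X$ can be transformed in linear time into equivalent instances with $\cO(x)$ changes of type $\mathcal Y$.

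It is convenient to forget $\cP_1$. A \emph{task} $(\cP,M,k,b)$ consists of a profile, an arbitrary matching in it, and two budgets. A \emph{solution} is a matching $S$ with at most $b$ blocking pairs and $|M\triangle S|\le k$. An instance becomes an equivalent task if we set $\cP:=\cP_2$, drop from $M_1$ the pairs that are no longer edges, and subtract their number from $k$. Conversely, every task arises from the instance in which $\cP_1$ has only the edges of $M$. Whenever a task is recognized as unsolvable, for example because $k<0$, we replace it by a fixed unsolvable task. A \emph{cover} of a task is a set of agents of quota one that meets every pair blocking $M$.

\begin{observation*}
\end{observation*}
\begin{lemma}\label{le:cover}
Consider the task of an instance with $x$ changes.
\begin{enumerate}
\item[(i)] The residents in blocking pairs form a cover. If the changes are swaps and preferences are strict, there are at most $x$ of them.
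\item[(ii)] If all quotas are one, the changed agents and their partners in $M_1$ form a cover of size at most $2x$.
\item[(iii)] If all quotas are one, we can in linear time find a cover of size at most $4k+2b$ or conclude that there is no solution.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In each blocking pair, one agent has reversed the order of the other agent and one of its own partners. Different blocking pairs give different reversals.

(ii) A blocking pair outside this set would block $M_1$ in $\cP_1$.

(iii) Take a maximal set of disjoint blocking pairs. At most $b$ of them block a solution $S$. Each of the others contains an agent covered by $S\setminus M$, and there are at most $2k$ such agents. So either there is no solution or the set has at most $2k+b$ pairs. Their agents form a cover.
\end{proof}

\section{From Many Changes to a Single Change}\label{se:single}
The goal of this section is the following strengthening of \cite[Theorem~1]{BHN}.

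\begin{theorem}\label{th:main}
Let $\mathcal Y\in\{\Swap,\Repl,\Del,\Add\}$. Every instance of \ISMT, \IHRT, or \IASMT can be transformed in linear time into an equivalent instance of the same problem whose profiles differ by a single change of type $\mathcal Y$. For an \ISMT instance with $x$ changes, the new budget satisfies $k'\le k+\cO(1+\min\{x,k\})$.
\end{theorem}

The construction has three steps. We move all instability to a few new, unmatched agents. We tie these agents down in switches. We then let one added agent force all switches open. We allow blocking pairs throughout, since Section~\ref{se:asm} uses the same construction.

For the first step, we cut the list of each cover agent just above its partner. Splitting agents is a familiar device; see~\cite{CF} for related gadgets.

\begin{lemma}\label{le:split}
Given a task $(\cP,M,k,b)$ and a cover of size $c$, we can compute in linear time a profile $\cQ$ with $c$ new residents and $c$ new hospitals, all of quota one, such that the following hold. If $\cP$ is strict, so is $\cQ$.
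\begin{enumerate}
\item[(i)] $M$ is a matching in $\cQ$, and each pair blocking it contains a new agent.
\item[(ii)] There is a bijection $S\mapsto S^+$ from the matchings in $\cP$ to those matchings in $\cQ$ that match all new agents. It preserves the number of blocking pairs, and $|M\triangle S^+|=|M\triangle S|+c$.
\item[(iii)] Every stable matching in $\cQ$ matches all new agents.
\end{enumerate}
\end{lemma}
\begin{proof}
For a cover agent $a$, let $B_a$ be the set of agents that $a$ wants in $M$. Add a copy $a^+$ on the side of $a$ and a connector $z_a$ on the other side:
\[
a^+: B_a\succ z_a;\qquad z_a: a^+\succ a;\qquad a: z_a\succ(\text{rest of the list of }a).
\]
Both parts of the list keep their order, and the agents of $B_a$ rank $a^+$ where they ranked $a$. If both ends of an edge are in the cover, each end is treated separately. No edge of $M$ is moved.

(i) An edge without a new agent that blocks $M$ in $\cQ$ also blocks $M$ in $\cP$. But then one of its ends would have been moved to a copy.

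(ii) Given $S$, move its edges as above. Add $\{z_a,a\}$ if the partner of $a$ is in $B_a$, and add $\{z_a,a^+\}$ otherwise. Every matching that covers all $a^+$ and $z_a$ arises exactly once in this way, and the claim on the distance is immediate. No edge at $z_a$ blocks $S^+$, because either $z_a$ has its first choice or $a^+$ has a partner better than $z_a$.

It remains to check that $a$ wants a neighbor in $S$ exactly if the copy holding that edge does so in $S^+$. Suppose that the partner of $a$ is in $B_a$. Then the comparisons within $B_a$ are unchanged, and in neither matching is an agent outside $B_a$ wanted. Otherwise, all of $B_a$ is wanted in both matchings, and the comparisons outside $B_a$ are unchanged.

(iii) Agent $z_a$ is the unique first choice of $a$, and $a^+$ is the unique first choice of $z_a$. So neither can be unmatched in a stable matching.
\end{proof}

Next, we show how to insist that certain agents be matched. The idea of a penalizing component is from \cite[Theorem~2]{BHN}. Theirs has $\Theta(kb^2)$ edges. We need a smaller one to obtain the optimal exponent in Section~\ref{se:asm}.

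\begin{lemma}\label{le:insist}
Let $(\cP,M,k,b)$ be a task and $Z$ a set of agents of quota one. In $\cO(N+(|Z|+k+b+1)(b+1))$ time, and without creating ties, we can extend $\cP$ to a profile $\cP^*$ and compute a perfect matching $F$ of the new agents such that:
\begin{enumerate}
\item[(i)] For a matching $S$ in $\cP$, each pair blocking $S\cup F$ blocks $S$ in $\cP$ or contains an agent of $Z$ that is unmatched in $S$.
\item[(ii)] $(\cP^*,M\cup F,k,b)$ has a solution if and only if $(\cP,M,k,b)$ has a solution that matches all of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We describe a component for the hospitals in $Z$; the residents get a symmetric one. Let $D:=b+1$ and $L:=k+D$. Add residents $p_1,\dots,p_L$ and hospitals $q_1,\dots,q_L$ of quota one, with
\[
q_j: p_j\succ p_{j+1}\succ\dots\succ p_{\min\{j+D,L\}}.
\]
Each hospital in $Z$ appends $p_1\succ\dots\succ p_D$ to its list. Resident $p_j$ ranks the hospitals that list it in some strict order with $q_j$ last. The pairs $\{p_j,q_j\}$ go into $F$. In $S\cup F$, every $q_j$ has its first choice. This gives (i) and the ``if'' part of (ii).

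For the converse, let $S$ solve the new task. It suffices to show that $S$ matches all of $Z$ to old agents, since its restriction to $\cP$ is then a solution. Suppose that this fails for a hospital $q_0\in Z$. Call $j\in[L]$ \emph{intact} if $\{p_j,q_j\}\in S$. At least $L-k=D$ indices are intact. Let $i_1<\dots<i_t$ be the other indices, and set $i_0:=0$ and $i_{t+1}:=L+1$.

For $0\le s\le t$, hospital $q_{i_s}$ is unmatched or has a partner $p_j$ with $j\ge i_{s+1}$. Hence it forms a blocking pair with every $p_j$ such that $i_s<j<i_{s+1}$ and $j\le i_s+D$. If $D$ consecutive indices are intact, this gives $D$ blocking pairs. If not, every intact index gives a blocking pair. In both cases there are more than $b$, a contradiction.
\end{proof}

We now come to the central step. It has a \emph{tie variant}, which keeps $b$, and a \emph{strict variant}, which creates no ties.

\begin{lemma}\label{le:add}
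Let a task $(\cP,M,k,b)$ and a cover of size $c$ be given. Set $b':=b$ in the tie variant and $b':=b+c+1$ in the strict variant. Let $D:=b'+1$ and $k':=k+4c+2D+1$. In $\cO(N+(k+c+D)D)$ time, we can construct an equivalent instance with budgets $k'$ and $b'$ whose profiles differ by a single \Add. All new agents have quota one.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{le:split}, and call the new residents $v_1,\dots,v_c$ and the new hospitals $w_1,\dots,w_c$. For each $i\in[c]$, add a \emph{switch} consisting of a resident $s_i$ and a hospital $t_i$. Put $t_i$ at the top of the list of $v_i$, and $s_i$ at the top of the list of $w_i$. Further, add residents $g_1,\dots,g_{D+1}$, called \emph{guards}, and hospitals $f_0,\dots,f_D$. Let $\succ^*$ mean $\sim$ in the tie variant and $\succ$ in the strict variant. The lists are
\begin{align*}
s_i&: w_i\succ^* t_i, & t_i&: s_i\succ g_1\succ\dots\succ g_D\succ v_i && (i\in[c]);\\
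g_j&: f_j\succ t_1\succ\dots\succ t_c\succ f_{j-1} &&&& (j\in[D]);\\
f_j&: g_{j+1}\succ g_j &&&& (j\in[D-1]);\\
f_0&: g_1, & f_D&: g_D\succ^* g_{D+1}, && g_{D+1}: f_D.
\end{align*}
Call this profile $\mathcal R$, and let
\begin{align*}
M'&:=M\cup\{\{v_i,t_i\},\{s_i,w_i\}: i\in[c]\}\cup\{\{g_j,f_j\}: j\in[D]\},\\
T&:=\{\{s_i,t_i\}: i\in[c]\}\cup\{\{g_{j+1},f_j\}: 0\le j\le D\},\\
Z&:=\{v_i,w_i: i\in[c]\}\cup\{f_0,\dots,f_D\}.
\end{align*}
Apply Lemma~\ref{le:insist} to $(\mathcal R,M',k',b')$ and $Z$. Let $\cP_2'$ be the resulting profile, let $M_1':=M'\cup F$, and obtain $\cP_1'$ from $\cP_2'$ by emptying the list of $f_0$. The running time is as claimed.

We first check that $M_1'$ is stable in $\cP_1'$. In $M'$, the agents $v_i$, $w_i$, $s_i$, $g_1,\dots,g_D$, and $f_D$ have a first choice. An edge of $\mathcal R$ that avoids all of them is an edge of $\cQ$ without a new agent, so it does not block by Lemma~\ref{le:split}(i). Thus $M'$ is stable in $\mathcal R$. The only unmatched agent of $Z$ is $f_0$, which has no edges in $\cP_1'$. Stability follows from Lemma~\ref{le:insist}(i).

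By Lemma~\ref{le:insist}(ii), it remains to show that the given task is solvable if and only if $(\mathcal R,M',k',b')$ has a solution matching all of $Z$. Let $S$ be any matching in $\cP$ and consider $S^+\cup T$. In it, $t_1,\dots,t_c$ and $f_0,\dots,f_{D-1}$ have their first choices. So the only edges outside $\cQ$ that can block are the $c$ edges $\{s_i,w_i\}$ and the edge $\{g_D,f_D\}$. All of them block in the strict variant, and none does in the tie variant. Hence $S^+\cup T$ has exactly $b'-b$ more blocking pairs than $S$. Moreover,
\[
|M'\triangle(S^+\cup T)|=|M\triangle S^+|+(2c+D)+(c+D+1)=|M\triangle S|+k'-k.
\]
Therefore $S$ is a solution if and only if $S^+\cup T$ is one.

$(\Rightarrow)$: If $S$ is a solution, then $S^+\cup T$ is a solution that matches all of $Z$.

$(\Leftarrow)$: Let $S'$ be a solution that matches all of $Z$. Then $f_0$ is matched to $g_1$, and by induction each $f_j$ is matched to $g_{j+1}$. So $g_1,\dots,g_D$ want every $t_i$. If some $t_i$ were not matched to $s_i$, it would form $D>b'$ blocking pairs with them. Hence $T\subseteq S'$. The rest of $S'$ is a matching in $\cQ$ that matches all $v_i$ and $w_i$. It thus equals $S^+$ for some $S$, and $S$ is a solution.
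\end{proof}

A single \Add is also a single \Repl. For the other two types, we use binding agents as in \cite[Lemmas~1 and~2]{BHN}.

\begin{lemma}\label{le:types}
In Lemma~\ref{le:add}, the single change can be made a \Del by increasing $k'$ by one. If $b'=0$, it can be made a \Swap by increasing $k'$ by two.
\end{lemma}
\begin{proof}
Start with $\cP_2'$ as both profiles. Add a resident $d$ who accepts only $f_0$, put $d$ at the top of the list of $f_0$, and add $\{d,f_0\}$ to $M_1'$. This matching is stable. Deleting $d$ restores the edges of $\cP_2'$ and costs one pair.

For \Swap, keep $d$ and add a hospital $d'$ that accepts only $d$. The list of $d$ changes from $f_0\succ d'$ to $d'\succ f_0$. The stable matchings after the swap are exactly those of $\cP_2'$ together with $\{d,d'\}$.
\end{proof}

For $b>0$, Lemma~\ref{le:add} need not run in linear time. With ties, we can first remove the budget $b$ by a generic encoding, which does not preserve $k$.

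\begin{lemma}\label{le:circuit}
\IASMT reduces to \ISMT in linear time.
\end{lemma}
\begin{proof}
We first build a Boolean circuit of size $\cO(N)$ that has one input per edge and accepts exactly the solutions. Along each list, it computes the disjunctions of all prefixes. With $\cO(1)$ further gates per edge, these determine whether the input is a matching and whether that edge blocks. The blocking edges and the edges of the symmetric difference are counted by balanced trees of binary adders, of size $\sum_i\cO(iN/2^i)=\cO(N)$, and compared with $b$ and $k$. The usual translation turns the circuit into a 3-CNF formula with $\nu$ variables and $\gamma$ clauses, where $\nu+\gamma=\cO(N)$.

We now encode the formula by small maximal matchings, in the spirit of~\cite{YG}. Each variable has a selector adjacent to its two literal vertices. Each clause has three occurrence vertices, each adjacent to its literal vertex, and two selectors adjacent to all three occurrence vertices. Each selector also has a private leaf. This graph is bipartite. Let every vertex be indifferent between its neighbors, so that the stable matchings are the maximal matchings. Set $M:=\emptyset$, $k:=\nu+2\gamma$, and $b:=0$.

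A maximal matching covers all $k$ selectors, and these are pairwise nonadjacent. So in a solution every edge contains a selector. At most one literal per variable is then matched, and each clause has an unmatched occurrence, whose literal must be matched. The matched literals thus satisfy the formula. Conversely, given a satisfying assignment, match each variable selector to the true literal. In each clause, leave one true occurrence unmatched and match the other two to the selectors. This is a maximal matching of size $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For \ISMT and \IHRT, apply the tie variant of Lemma~\ref{le:add} and then Lemma~\ref{le:types}. Since $b=0$, we have $D=1$, the running time is linear, and $k'\le k+4c+5$. For \IHRT, use the cover from Lemma~\ref{le:cover}(i). For \ISMT, use the smaller of the covers from (ii) and (iii), so that $c\le\min\{2x,4k\}$. For \IASMT, apply Lemma~\ref{le:circuit} first.
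\end{proof}

\section{Almost Stable Marriage}\label{se:asm}
We turn to strict preferences. Here the strict variant of the construction gives the following.

\begin{theorem}\label{th:iasm}
Let $\mathcal Y\in\{\Repl,\Del,\Add\}$. Every \IASM instance can be transformed in $\cO(N+(k+b+1)^2)$ time into an equivalent \IASM instance with a single change of type $\mathcal Y$ and with $k',b'=\cO(k+b+1)$.
\end{theorem}
\begin{proof}
Take the cover from Lemma~\ref{le:cover}(iii), and apply the strict variant of Lemma~\ref{le:add} and then Lemma~\ref{le:types}.
\end{proof}

By \cite[Theorem~2 and Proposition~1]{BHN}, \IASM is NP-hard and W[1]-hard for $k+b$, but polynomial-time solvable for any constant number of swaps. So \Swap cannot be included in Theorem~\ref{th:iasm} unless P${}={}$NP.

\begin{corollary}\label{co:iasm}
\IASM is NP-hard and W[1]-hard for $k+b$ even with a single \Repl, \Del, or \Add. Unless P${}={}$NP, none of these types linearly reduces to \Swap for \IASM.
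\end{corollary}

The quadratic size in Theorem~\ref{th:iasm} is unavoidable. The reason is that, with few changes, the two budgets cannot both be large in a no-instance.

\begin{theorem}\label{th:subexp}
Consider an \IASM instance in which at most $x$ agents change their lists, where $1\le x\le N$. Its task has a solution if $b\ge1$ and $k\ge 3x+4xN/b$. The instance can be solved in $2^{\cO(\sqrt{xN}\log(2+N/x))}$ time.
\end{theorem}
\begin{proof}
Call an agent \emph{light} if it has at most $b/(2x)$ neighbors in $\cP_2$, and \emph{heavy} otherwise. There are at most $2xN/b$ heavy agents. Remove the at most $2x$ agents of Lemma~\ref{le:cover}(ii) from the market. This removes at most $x$ pairs from $M$ and leaves a stable matching of the remaining agents.

We bring the removed agents back one at a time, as in the process of Roth and Vande Vate~\cite{RV}, except that light agents give up. A round starts with the returning agent being \emph{active}. If the active agent is light, it is \emph{parked}: it leaves the market for good, and the round ends. If it is heavy, it is matched to its favorite blocking partner in the market, and that partner's previous partner becomes active. The round also ends if there is no blocking partner or no previous partner.

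At all times, the matching is stable among the agents in the market other than the active one. Each round ends, because every step strictly improves an agent on the side opposite to the active agent and harms nobody on that side.

Let $S$ be the final matching. Each pair blocking $S$ contains one of the at most $2x$ parked agents. These are light, so there are at most $b$ blocking pairs. Each pair of $S\setminus M$ contains a heavy agent. Each pair of $M\setminus S$ was removed at the start or contains an agent that became active, and such an agent is heavy or parked. Hence $|M\triangle S|\le 3x+4xN/b$, which proves the first claim.

We may therefore assume that $\min\{k,b\}\le7\sqrt{xN}$. As in \cite[Proposition~1]{BHN}, it suffices to try all sets of at most $\min\{k,b\}$ edges. If $k\le b$, we guess $M\triangle S$. Otherwise, we guess the blocking pairs, delete them, and solve the resulting \ISM task in polynomial time~\cite{BCKLN}. The bound $\sum_{i\le s}\binom Ni\le(eN/s)^s$ for $1\le s\le N$ gives the running time.
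\end{proof}

\begin{corollary}\label{co:eth}
Assume the ETH, and let $\varepsilon>0$.
\begin{enumerate}
\item[(i)] No linear-time reduction maps \IASM instances with $x$ additions to \IASM instances with $o(x)$ changes of any type.
\item[(ii)] No polynomial-time reduction maps \IASM instances of size $N$ to \IASM instances of size $\cO(N^{2-\varepsilon})$ with $\cO(1)$ changes.
\item[(iii)] \IASM with a single \Repl, \Del, or \Add cannot be solved in $2^{o(\sqrt N)}$ time.
\end{enumerate}
\end{corollary}
\begin{proof}
Under the ETH, one cannot decide in $2^{o(n)}$ time whether an $n$-vertex graph $G$ of maximum degree three has an independent set of size $k$~\cite{IPZ,JS}. For each vertex $v$, create a resident $r_v$ and a hospital $h_v$ that rank each other first. For each edge $\{v,w\}$ of $G$, create the edges $\{r_v,h_w\}$ and $\{r_w,h_v\}$. Attach leaves until every $r_v$ and $h_v$ has four neighbors, and complete the lists in any strict order. Let $E$ be the resulting edge set, $M:=\emptyset$, and $b:=|E|-7k$. If $b<0$, we answer no. This task arises from an instance of size $\Theta(n)$ in which all $\Theta(n)$ residents are added.

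Say that an edge \emph{dominates} itself and the edges ranked below it by one of its agents. An edge blocks a matching exactly if no edge of the matching dominates it. Each edge $\{r_v,h_v\}$ dominates seven edges, and every other edge dominates at most five. So the solutions are exactly the sets of $k$ edges $\{r_v,h_v\}$ that dominate pairwise disjoint sets. These correspond to the independent sets of size $k$ in $G$.

A reduction as in (i) or (ii), followed by Theorem~\ref{th:subexp}, would solve this instance in $2^{o(n)}$ time. So would Theorem~\ref{th:iasm}, followed by an algorithm as in (iii).
\end{proof}

Thus the algorithm of Theorem~\ref{th:subexp} for one such change is optimal under the ETH, up to a logarithmic factor in the exponent.

\section{Incremental Hospital Residents}\label{se:hr}
We first compare the types of changes for \IHR and its special case \ISM. We then turn to the parameterized complexity of \IHRT.

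\subsection{Strict Preferences}
A single large hospital can operate all switches at once.

\begin{lemma}\label{le:repl}
Every \IHR instance can be transformed in linear time into an equivalent \IHR instance with a single \Repl.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{le:split} with the cover from Lemma~\ref{le:cover}(i), where we may assume $c\ge1$. Call the new residents $v_i$ and the new hospitals $w_i$. Add a hospital $h^*$ of quota $c$ and residents $s_1,\dots,s_c$ with $s_i:h^*\succ w_i$. Put $h^*$ at the top of the list of each $v_i$, and $s_i$ at the top of the list of $w_i$. Hospital $h^*$ ranks all $v_i$ above all $s_i$ in the first profile, and all $s_i$ above all $v_i$ in the second.

By Lemma~\ref{le:split}(i), the matching $M\cup\{\{v_i,h^*\},\{s_i,w_i\}:i\in[c]\}$ is stable in the first profile. The stable matchings of the second profile consist of all pairs $\{s_i,h^*\}$ and a stable matching of $\cQ$. By Lemma~\ref{le:split}(ii) and (iii), the budget $k+4c$ gives an equivalent instance.
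\end{proof}

In contrast, instances with few swaps are easy.

\begin{theorem}\label{th:fast}
For every fixed $c\ge1$, a task with strict preferences, $b=0$, and a given cover of size at most $c$ can be solved in $\cO(N\log^{2c}N)$ time. In particular, for fixed $x$, \ISM with $x$ changes of any type and \IHR with $x$ swaps can be solved in $N\log^{\cO(1)}N$ time.
\end{theorem}

We use the theory of rotations; see~\cite{GI} for quota one and~\cite{BAM,EMMM} for general quotas. Let $S$ be stable and let $h$ be a full hospital with worst resident $r$. Let $\nxt(h)$ be the hospital that $r$ likes best among those that want $r$, if there is one. A cycle of the map $\nxt$, together with the worst residents of its hospitals, is a \emph{rotation exposed in $S$}. \emph{Eliminating} it moves each of these residents from its hospital $h$ to $\nxt(h)$. The residents get worse, and the worst resident of each of the hospitals improves. The following facts are standard.
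\begin{itemize}
\item The rotations form a poset $(\Pi,\le)$. Its down-sets $I$ correspond bijectively to the stable matchings $S_I$, where $S_I$ arises from the resident-optimal matching by eliminating $I$. The rotations exposed in $S_I$ are the minimal elements of $\Pi\setminus I$.
\item The order is the reachability relation of a digraph $\Gamma$ with two kinds of arcs $\rho\to\rho'$. In the first kind, $\rho$ and $\rho'$ are consecutive rotations containing the same hospital. In the second kind, $\rho'$ moves a resident $r$ past a hospital $h$ on its list, and $h$ stops wanting $r$ when $\rho$ is eliminated.
\end{itemize}
The time to compute $\Pi$ and $\Gamma$ is usually stated as quadratic in the number of agents, but the usual procedure takes $\cO(N)$ time. It walks from the resident-optimal to the hospital-optimal matching, follows $\nxt$ with a stack, and eliminates each cycle it closes. A hospital that has stopped wanting a resident never wants it again. So the pointer to each hospital's worst resident only moves up, and the pointer to each resident's next hospital only moves down. Each arc is charged to a move of one of these pointers.

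Fix the matching $M$ and the cover of the task. Relative to a stable matching $S$, a resident $r$ is \emph{up} if it prefers $S(r)$ to $M(r)$, and \emph{down} if it prefers $M(r)$ to $S(r)$. A hospital $h$ is \emph{lax} if it is full in $M$ and has, in $S$, a free seat or a resident worse than all of $M(h)$. Two consequences of the definitions are:
\begin{itemize}
\item[(A)] Suppose that $r$ prefers $h$ to $M(r)$ and that $\{r,h\}$ does not block $M$. If in $S$ hospital $h$ has or wants $r$, then $h$ is lax.
\item[(B)] If $M(r)$ is lax and $S(r)\ne M(r)$, then $M(r)$ wants $r$. By stability, $r$ is then up.
\end{itemize}
Consider a rotation without cover agents, at a moment when it is exposed. It is \emph{early} if all its hospitals are lax and it moves each of its residents $r$ to a hospital at least as good as $M(r)$. It is \emph{late} if none of its hospitals is lax and none of its residents is up. Both conditions can be read off from the rotation. All other rotations, including those with a cover agent, are \emph{mixed}.

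\begin{lemma}\label{le:width}
Every antichain contains at most $2c$ mixed rotations, and no arc of $\Gamma$ leads from a late to an early rotation.
\end{lemma}
\begin{proof}
Fix a stable matching $S$. Call $r$ \emph{irregular} if it is down and $S(r)$ is lax, or if it is up and $M(r)$ is not a lax hospital. A lax hospital $h$ is full in $M$, so $|S(h)\setminus M(h)|\le|M(h)\setminus S(h)|$. Summing over the lax hospitals and using (B) gives
\[
\#\{r\text{ up}: S(r)\text{ lax}\}+\#\{r\text{ down}: S(r)\text{ lax}\}\le\#\{r\text{ up}: M(r)\text{ lax}\}.
\]
At most $c$ pairs of $S$ block $M$. By (A), the first term is therefore at least $\#\{r\text{ up}\}-c$. Rearranging shows that at most $c$ residents are irregular.

Let $\rho$ be exposed in $S$ and contain neither a cover agent nor an irregular resident. If none of its hospitals is lax, then $\rho$ is late by (A). Otherwise, take a lax hospital $h$ of $\rho$. Its worst resident $r$ is not in $M(h)$ and is not irregular. So $r$ is up and $M(r)$ is lax. By (B), $M(r)$ wants $r$. Hence $\nxt(h)$ equals $M(r)$ or is better for $r$, and in the latter case it is lax by (A). Going around the cycle shows that $\rho$ is early.

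The rotations of an antichain are exposed in a common stable matching and are pairwise disjoint. Each mixed one contains a cover agent or an irregular resident. This proves the first claim.

Now let $\rho$ be late and $\rho'$ early. A hospital that is not lax never becomes lax by eliminating rotations, so there is no arc $\rho\to\rho'$ of the first kind. For an arc of the second kind, $r$ prefers $h$ to $M(r)$, neither is a cover agent, and $h$ wants $r$ when $\rho$ is exposed. By (A), $h$ is lax at that moment, although $\rho$ is late. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fast}]
For $e\in M$, let $\rin(e)$ and $\rout(e)$ be the rotations that create and destroy $e$, where these exist. If both exist, then $\rin(e)<\rout(e)$. All stable matchings have the same size. So $|M\triangle S_I|=|M\triangle S_\emptyset|+2\loss(I)-2\loss(\emptyset)$, where
\[
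\loss(I):=\#\{e\in M:\rout(e)\in I\}+\#\{f\in M:\rin(f)\in\Pi\setminus I\}.
\]
No $\rout(e)$ is early and no $\rin(f)$ is late. By Lemma~\ref{le:width}, whenever $\rout(e)\le\rin(f)$, there is a mixed rotation $\kappa$ with $\rout(e)\le\kappa\le\rin(f)$.

\paragraph{Reduction to constant dimension.}
By Lemma~\ref{le:width} and Dilworth's theorem, the mixed rotations can be partitioned into $\ell\le2c$ chains $\kappa_{i,1}<\kappa_{i,2}<\cdots$ with $i\in[\ell]$. The method of Kuosmanen et al.~\cite{KPGCTM} finds such chains in $\cO(N\log N)$ time. One repeatedly takes a path of $\Gamma$ with the most uncovered mixed rotations, which covers all of them by $\cO(\log N)$ paths. These paths form a flow with lower bound one at each mixed rotation, and $\cO(\log N)$ augmentations make this flow minimum.

Let $\tau$ range over the integer vectors with $\tau_i$ between $0$ and the length of chain $i$, and define
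\begin{align*}
\Phi(\tau):={}&\#\{e\in M:\rout(e)\le\kappa_{i,j}\text{ for some }i\text{ and }j\le\tau_i\}\\
&+\#\{f\in M:\kappa_{i,j}\le\rin(f)\text{ for some }i\text{ and }j>\tau_i\}.
\end{align*}
We claim that $\min\Phi=\min\loss$. Given a down-set $I$, let $\tau_i$ be the number of rotations of chain $i$ in $I$. Then $\Phi(\tau)\le\loss(I)$. Given $\tau$, let $I$ be the down-set generated by those $\rin(f)$ for which $f$ is not counted in the second term of $\Phi(\tau)$. If $\rout(e)\in I$, then $\rout(e)\le\kappa_{i,j}\le\rin(f)$ for such an $f$ and some $i$ and $j$. As $f$ is not counted, $j\le\tau_i$, so $e$ is counted in the first term. Thus $\loss(I)\le\Phi(\tau)$.

\paragraph{Minimizing $\Phi$.}
The function $\Phi$ is a sum of $\cO(N)$ indicator terms, each of the form $[\tau\not\le\alpha]$ or $[\tau\not\ge\beta]$ in the componentwise order. One pass through $\Gamma$ in each direction computes all corners $\alpha$ and $\beta$. Each term is submodular, so we can exploit the monotonicity of minimizers~\cite{Topkis}.

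To minimize $\Phi$ over a box, fix its first free coordinate at the midpoint $\mu$ of its range. Recursively find a minimizer $\tau^*$ of this slice. If $\sigma$ minimizes $\Phi$ over the box and its first free coordinate exceeds $\mu$, then $\sigma\wedge\tau^*$ lies in the slice, so
\[
\Phi(\sigma\vee\tau^*)\le\Phi(\sigma)+\Phi(\tau^*)-\Phi(\sigma\wedge\tau^*)\le\Phi(\sigma).
\]
The case of a coordinate below $\mu$ is symmetric. It therefore suffices to recurse on two boxes: the points $\tau\ge\tau^*$ with that coordinate above $\mu$, and the points $\tau\le\tau^*$ with that coordinate below $\mu$.

Every term is constant on at least one of these boxes. Indeed, $[\tau\not\le\alpha]$ is zero on the lower box if $\tau^*\le\alpha$, and it is one on the upper box otherwise. The terms $[\tau\not\ge\beta]$ are symmetric. We pass to each box only its nonconstant terms, and we stop when there are none. The recursion has $\cO(\log N)$ levels, and each term occurs in at most one box per level. So each coordinate costs a factor $\cO(\log N)$, for a total of $\cO(N\log^\ell N)$ time.

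The last statement of the theorem follows from Lemma~\ref{le:cover}(i) and (ii).
\end{proof}

To our knowledge, the best bound for bipartite matching in graphs of size $N$ is $N^{1+o(1)}$~\cite{CKLPPS}. Extending Theorem~\ref{th:main} to \ISM or \IHR would improve on it.

\begin{corollary}\label{co:bm}
Each of the following implies that the size of a maximum bipartite matching can be computed in $N\log^{\cO(1)}N$ time.
\begin{enumerate}
\item[(i)] \ISM reduces in linear time to \ISM with $\cO(1)$ changes of some type.
\item[(ii)] For \IHR, \Repl linearly reduces to \Swap.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $G$ be bipartite with sides $A$ and $B$. We realize its vertices as rotations, as in~\cite{IL}. Each vertex $v$ gets two residents and two hospitals of quota one:
\[
r_v:h_v\succ h_v';\qquad r_v':h_v'\succ h_v;\qquad h_v:r_v'\succ r_v;\qquad h_v':r_v\succ r_v'.
\]
For each edge $\{v,w\}$ with $v\in A$ and $w\in B$, add the edge $\{r_v,h_w\}$. Both agents rank it between their two original edges. A gadget is \emph{straight} if it is matched by $\{r_v,h_v\}$ and $\{r_v',h_v'\}$, and \emph{crossed} if it is matched by its other two edges.

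Making all gadgets straight gives a perfect stable matching, so all stable matchings are perfect. The hospitals of a gadget in $A$ have no neighbors outside it. Hence no stable matching uses an added edge, and every gadget is straight or crossed. The edge $\{r_v,h_w\}$ blocks exactly if $v$ is crossed and $w$ is straight, and no other edge ever blocks such a matching.

Let $M$ be crossed on $A$ and straight on $B$. The stable matchings then arise from $M$ by flipping the gadgets of a vertex cover of $G$, at a cost of four pairs per gadget. By K\H{o}nig's theorem, $\cO(\log N)$ \ISM instances of linear size determine the size of a maximum matching. Under (i), each is solved in near-linear time by Theorem~\ref{th:fast}. Under (ii), apply Lemma~\ref{le:repl} first.
\end{proof}

\subsection{Preferences with Ties}
\IHRT is W[1]-hard for $k$~\cite{BCKLN} and for the number $m$ of hospitals \cite[Theorem~3]{BHN}, in both cases with a single swap. The two parameters together make it tractable, whatever the number of changes.

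\begin{theorem}\label{th:fpt}
\IHRT can be solved in $2^{\cO(k)}\cdot m^k\cdot N^{\cO(1)}$ time.
\end{theorem}
\begin{proof}
Let $\rank_h(r)$ be one plus the number of residents that $h$ strictly prefers to $r$. A matching $S$ is stable if and only if there are \emph{cutoffs} $\theta_h\in\mathbb N\cup\{\infty\}$ such that
\begin{enumerate}
\item[(1)] $\theta_h\ge\rank_h(r)$ for all $r\in S(h)$,
\item[(2)] $\theta_h\le\rank_h(r)$ for all edges $\{r,h\}$ such that $r$ strictly prefers $h$ to $S(r)$, and
\item[(3)] $\theta_h=\infty$ if $h$ is not full.
\end{enumerate}
These conditions clearly exclude blocking pairs. Conversely, for a stable matching, let the cutoff of a full hospital be the rank of its worst resident.

\paragraph{Guessing.}
Fix a solution $S$ of the task, and call $r$ a \emph{mover} if $S(r)\ne M(r)$. Guess the number $\ell\le k$ of movers; the case $\ell=0$ is checked directly. We use color coding~\cite{AYZ}. By~\cite{NSS}, one can compute in $2^{\cO(\ell)}N^{\cO(1)}$ time a family of colorings of the residents with $\ell$ colors such that any $\ell$ residents get distinct colors in one of them. Guess a coloring in which the movers get distinct colors.

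For each color $i$, guess the origin $\alpha_i$ and the destination $\beta_i\ne\alpha_i$ of its mover, each being a hospital or $\emptyset$. Each hospital in this guess stands for one pair of $M\triangle S$. We allow at most $k$ such entries, which leaves $2^{\cO(k)}m^k$ possibilities. The guess fixes the number of residents of every hospital, and we discard it if a quota is exceeded.

Let $R_i$ be the set of residents $r$ of color $i$ such that $M(r)=\alpha_i$ and either $\beta_i=\emptyset$ or $\{r,\beta_i\}$ is an edge. Discard the guess if $R_i$ is empty. If $\alpha_i\ne\emptyset$, pick a resident $o_i$ whose rank is worst among all residents of color $i$ in $M(\alpha_i)$, and guess whether $o_i$ is the mover. Accordingly, replace $R_i$ by $R_i\cap\{o_i\}$ or by $R_i\setminus\{o_i\}$.

\paragraph{Choosing the movers.}
Moving any $r_i\in R_i$ to $\beta_i$ for each $i$ gives a matching within distance $k$ of $M$. By the last guess, the worst rank among the residents that stay at a hospital does not depend on this choice. So (3), together with (1) for the staying residents, amounts to $\theta\ge\theta^0$ for a fixed vector $\theta^0$. Condition (2) for all residents of color $i$ amounts to $\theta\le U(r_i)$, for a vector $U(r_i)$ that depends only on $r_i$. What remains of (1) is
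\[
\theta_{\beta_i}\ge\rank_{\beta_i}(r_i)\qquad\text{for all $i$ with }\beta_i\ne\emptyset.\tag{4}
\]
Each choice thus bounds only one cutoff from below. This permits propagation, as for min-closed constraints~\cite{JC}.

Start with $\theta:=\theta^0$ and repeat the following. For each $i$, choose among the residents $r\in R_i$ with $\theta\le U(r)$ one that $\beta_i$ ranks best, or any of them if $\beta_i=\emptyset$. If there is none, discard the guess. If the chosen residents satisfy (4), accept. Otherwise, take an $i$ that violates (4) and raise $\theta_{\beta_i}$ to $\rank_{\beta_i}(r_i)$. There are at most $mN$ such raises. If we accept, then (1)--(3) hold and we have found a solution.

Suppose that all guesses agree with $S$, which has movers $r_i^*$ and cutoffs $\theta^*$. We claim that $\theta\le\theta^*$ throughout. This holds at the start. As long as it holds, we have $\theta\le\theta^*\le U(r_i^*)$, so $r_i^*$ is available and the guess is not discarded. A raise sets $\theta_{\beta_i}$ to at most $\rank_{\beta_i}(r_i^*)\le\theta^*_{\beta_i}$, which preserves the claim. Hence the algorithm accepts.
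\end{proof}

\section{Conclusion}
With ties, neither the type nor the number of changes affects the complexity of the three incremental problems, up to linear-time reductions. Without ties, they can matter. For \IASM, we determined the cost of passing to a single change under the ETH.

Our negative results for \ISM and \IHR are weaker. They rest on the absence of a near-linear-time algorithm for bipartite matching, which is a barrier and not a standard hardness assumption. For \ISM, they exclude $\cO(1)$ changes but leave open whether $o(x)$ changes suffice. We also do not know whether \Repl linearly reduces to \Add or \Del for \IHR and \IASM. Finally, it would be interesting to know whether the exponent of the logarithm in Theorem~\ref{th:fast} can be made independent of the number of changes.

\end{document}
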